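# Diffusive timescale for thermalization from every initial state: a rigorous derivation for an interacting lattice system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fermions interacting with spins and identical many-level molecules on a $d$-dimensional periodic lattice of side $L$. The Hamiltonian is time independent, translation invariant and nearest-neighbor. Each molecule consists of $O(\log L)$ qubits, and the coupling is $\lambda=L^{-\varepsilon}$ with $\varepsilon>0$ arbitrarily small. For almost every molecular spectrum, we prove that *every* initial state in an energy shell thermalizes within time $L^{2+o(1)}/\lambda^2$. This covers the particle density, the energy density and the momentum distribution. Before time $L^{2-o(1)}/\lambda^2$, *no* initial state changes its macroscopic density profile. The thermalization time is therefore $L^2$ collision times, up to subpolynomial factors.

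**1. Introduction.—** An isolated macroscopic quantum system is expected to thermalize whatever its initial state [1,2]. If it is not integrable, particles and energy should spread by diffusion, and the process should take a time proportional to $L^2$. Arguments based on energy eigenstates do not give this time, and abstract models lead to times that are far too long or far too short [3].

Hara and Koike [4] obtained an optimal timescale in a concrete model. They showed that the coarse-grained density of free fermions equilibrates from any initial state in a time of order $L$. Free fermions conserve their momentum distribution and do not thermalize. Hara and Koike therefore asked for a similar theorem for a non-integrable system that equilibrates in both space and momentum.

In this Letter we prove such a theorem. We add interactions to their hopping Hamiltonian and show that macroscopic observables reach their microcanonical values from every initial state. The upper and lower bounds on the time match, and they give the diffusive law. The price is that two parameters scale with $L$: the coupling is an arbitrarily small negative power of $L$, and each site carries logarithmically many qubits.

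There are two difficulties. First, the initial state may be tailored to the Hamiltonian, so no assumption of molecular chaos is available. Second, a macroscopic profile has slope $1/L$, which is much smaller than the error of the golden rule. We meet the first difficulty by bounding time averages in operator norm, and the second by an expansion to arbitrarily high order in $\lambda$.

**1.1. Comparison with earlier works.—** For free fermions, density equilibration and the related eigenstate estimates are well understood [4,5]. Random perturbations that act on the entire system give thermalization results without a transport timescale [6]. For local Hamiltonians, there are results for typical low-complexity initial states at high temperature [7]. There are also finite-time criteria for most states of an ensemble [8]. Models of weakly coupled many-level units were proposed in [9], where diffusion was derived approximately and tested numerically. Diffusion has been proved for a single quantum particle in various environments [10]. We know of no earlier proof of a diffusive thermalization time for all initial states of an isolated interacting quantum system.

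The proof uses several known ideas.

- Lemma 4 is a variant of the multivariate Golden–Thompson inequality, used here as in the matrix expander Chernoff bound [11].
- Appendix B treats the random levels as quantum variables, of which only a few are disturbed. This is the compressed-oracle idea [12]. Positive commutators in random parameters go back to Howland [13].
- Subtracting a backward estimate from a forward one follows Lyons and Zheng [14].
- Appendix D follows the one-block and two-block scheme of [15].
- The reduced words of Section 3.1 are those of free probability.

**2. The setup and the main result.—**

**2.1. Fermions, spins and molecules.—** Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ and $V=L^d$. Each site $x$ carries a spinless fermion $c_x$, a spin with Pauli matrices $\sigma^{1,2,3}_x$, and a molecule with Hilbert space $\mathbb C^D$. Put $n_x=c_x^\dagger c_x$ and $N=\sum_xn_x$. We call the value $\alpha$ of $(n_x,\sigma^3_x)$ the *label* of the site. There are four labels.

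The Hamiltonian of the molecule depends on the label. For each $\alpha$, fix a real orthonormal basis $(u_{\alpha,i})_{i\le D}$ of $\mathbb C^D$, such that
$$|\langle u_{\alpha,i},u_{\alpha',j}\rangle|\le D^{-1/3}\qquad(\alpha\ne\alpha').\tag{1}$$
For large $D$, most choices of four bases satisfy (1). A *level* is a pair $k=(\alpha,i)$. Let $p_{x,k}$ be the projection onto label $\alpha$ and molecular state $u_{\alpha,i}$ at $x$.

Let $\varphi\in C^\infty(\mathbb R)$ be positive on $(-1,1)$ and zero elsewhere, with $\int\varphi^2=1$. The level energies $E_k$ are independent with density $\nu=\varphi^2$. They are *the same at all sites*. For each $L$ we use the first $D$ terms of four infinite sequences, and "almost surely" refers to these sequences. The Hamiltonian is
$$H=H_0+\lambda W,\qquad H_0=\sum_xh_x,\qquad h_x=\sum_kE_k\,p_{x,k},\tag{2}$$
$$W=\sum_{\langle xy\rangle}\bigl(c_x^\dagger c_y+c_y^\dagger c_x+\sigma^1_x\sigma^1_y\bigr)+\sum_x\sigma_x^1 .$$
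We fix any $\varepsilon\in(0,1]$ and any constant $C_0\ge 3d+27$, and take
$$\lambda=L^{-\varepsilon},\qquad L^{3d+27}\le D\le L^{C_0},\qquad \tau_*:=L^2/\lambda^2 .\tag{3}$$
The golden-rule collision time is $\lambda^{-2}$, so $\tau_*$ is the diffusive time.

**2.2. Nonequilibrium times.—** Fix $\bar\rho\in[0,1]$ and $\bar e\in(-1,1)$. The *energy shell* is spanned by the joint eigenvectors of $N$ and $H$ for which $|N/V-\bar\rho|$ and $|H/V-\bar e|$ are at most $1/\log L$. It is nonempty for large $L$ (Appendix E). We write $\langle\cdot\rangle_{\rm mc}$ for its normalized trace.

A *local observable* $A$ is an $L$-independent self-adjoint polynomial in the operators $c,c^\dagger,\sigma,h$ that is even in the fermions. We write $A_x$ for its translates. A *macroscopic box* $\mathcal B$ is a cube of side at least $\kappa L$, where $\kappa>0$ is fixed. The macroscopic observables are
$$A_{\mathcal B}=\frac1{|\mathcal B|}\sum_{x\in\mathcal B}A_x .$$

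Choose finitely many local observables, a bounded number of macroscopic boxes, and a tolerance $\eta>0$. We call $t$ a *nonequilibrium time* if, for one of these $A_{\mathcal B}$, a measurement in $\Psi(t)=e^{-iHt}\Psi(0)$ deviates from $\langle A\rangle_{\rm mc}$ by more than $\eta$ with probability greater than $\eta$. Let $\mathcal T^{[0,\tau]}_{\Psi(0)}$ be the set of such times in $[0,\tau]$.

**2.3. Main result.—**

**Theorem 1.** The system thermalizes on the timescale $\tau_*$. More precisely, the following holds almost surely, for every $\delta>0$.

(i) Uniformly in $\tau\ge L^\delta\tau_*$ and in *all* normalized $\Psi(0)$ in the energy shell,
$$\frac1\tau\bigl|\mathcal T^{[0,\tau]}_{\Psi(0)}\bigr|\to0\qquad(L\to\infty).$$

(ii) Suppose that $\eta<\min\{\bar\rho,1-\bar\rho\}/4$, and that the chosen observables include the density $n_{\mathcal B}$ in a box with $|\mathcal B|\le V/2$. Then for large $L$ the shell contains a state for which every $t\in[0,L^{-\delta}\tau_*]$ is a nonequilibrium time.

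We derive this from a more technical statement. Write
$$X(t)=e^{iHt}Xe^{-iHt},\qquad [X]_\tau=\frac1\tau\int_0^\tau X(t)\,dt .$$

**Theorem 1′.** The following holds almost surely, for every $\delta>0$.

(i) For each local observable $A$, the limit $a=\lim_L\langle A\rangle_{\rm mc}$ exists, and
$$\bigl\langle\Psi,[(A_{\mathcal B}-a)^2]_\tau\Psi\bigr\rangle\to0 .$$
The convergence is uniform in $\tau\ge L^\delta\tau_*$, in macroscopic boxes, and in normalized $\Psi$ in the shell.

(ii) Uniformly in $0\le t\le L^{-\delta}\tau_*$ and in macroscopic boxes,
$$\|n_{\mathcal B}(t)-n_{\mathcal B}\|+\|h_{\mathcal B}(t)-h_{\mathcal B}\|\to0 .$$

By the Chebyshev and Markov inequalities, the fraction of nonequilibrium times is at most $\eta^{-3}\sum_{A,\mathcal B}\langle[(A_{\mathcal B}-\langle A\rangle_{\rm mc})^2]_\tau\rangle$. Thus Theorem 1′(i) gives Theorem 1(i). Theorem 1(ii) follows from Theorem 1′(ii) by taking a state with nonuniform density (Appendix E).

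**Remarks.—**

(a) The equilibrium values are those of a Gibbs state. Let $\mu_{\bar\rho,\bar e}$ be the product measure under which $n_x$ has mean $\bar\rho$, $\sigma^3_x$ is uniform, and $h_x$ has density proportional to $e^{-\beta E}\nu(E)$ and mean $\bar e$. If $A$ is a function of these variables, then $a=\mu_{\bar\rho,\bar e}(A)$. Every $\beta\in\mathbb R$ is covered.

(b) Momentum equilibrates too. Let $\hat n_p$ be the occupation of momentum $p$, and let $F$ be a real trigonometric polynomial. Then $V^{-1}\sum_pF(p)\hat n_p$ is a macroscopic observable, and its equilibrium value is $\bar\rho$ times the mean of $F$. Any initial momentum distribution, such as a moving Fermi sea, therefore becomes flat. This is the Fermi–Dirac distribution of the model, because the width of the hopping band tends to zero.

(c) Applied to eigenstates, Theorem 1′(i) gives the strong eigenstate thermalization hypothesis for these macroscopic observables.

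(d) The fermions in $H/\lambda$ have exactly the hopping of [4]. In that unit of time, thermalization takes $L^{2+\varepsilon+o(1)}$.

**3. Our key estimates for time averages.—**

**3.1. A class of operators.—** We write $a\prec b$ if $a\le L^{o(1)}b$ with a nonrandom $o(1)$. A quantity is *negligible* if it is $O(L^{-j})$ for every $j$, uniformly in the level energies.

Let $b_{\alpha\alpha'}$ be the matrix unit, built from $c_x,c_x^\dagger,\sigma_x$, that changes the label at $x$ from $\alpha'$ to $\alpha$. It does not act on the molecule. For each $x$ in a finite set $\Gamma$, choose a path of labels $\alpha_x^0,\dots,\alpha_x^{l_x}$ in which consecutive labels differ. Attach a variable $E_x^j\in[-1,1]$ to each entry. For a product kernel $K=\prod g_x^j(E_x^j)$, define the *path operator*
$$\operatorname{Op}(K)=\prod_{x\in\Gamma}g_x^0(h_x)\,b_{\alpha_x^0\alpha_x^1}\,g^1_x(h_x)\cdots b_{\alpha_x^{l_x-1}\alpha_x^{l_x}}\,g_x^{l_x}(h_x).\tag{4}$$
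If $l_x=0$, the factor at $x$ is $g_x^0(h_x)b_{\alpha^0_x\alpha^0_x}$. The definition extends linearly to all kernels, since $h_x$ has finite spectrum. We only use operators that are even in the fermions.

A site is *idle* if $l_x=0$, and *active* otherwise. The variables with $0<j<l_x$ are *inner*.

- An operator is *tame* if it is a finite sum of path operators with $L$-independent paths and nonrandom smooth kernels, each derivative of which is $\prec1$.
- A tame operator is *classical* if all sites are idle. It is then a function of the configuration $\zeta=(\alpha_x,E_x)_x$, where $E_x$ is the value of $h_x$.
- A tame operator is *reduced* if every term has an active site and its kernel has zero $\nu$-mean in each inner variable.

Local observables are tame. We need three elementary facts.

(F1) Products and adjoints of tame operators are tame. The free evolution $\gamma_t(X)=e^{iH_0t}Xe^{-iH_0t}$ multiplies a kernel by $e^{i\omega t}$, where $\omega=\sum_x(E_x^0-E_x^{l_x})$. For $|t|\prec1$ it preserves both tame and reduced operators.

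(F2) A tame kernel has a compactly supported extension with tame derivatives. Hence $K=\int\hat K(t)e^{it\cdot E}dt$ with $\int|\hat K|\prec1$, and tame operators have norm $\prec1$. For each $j$, the weight of $|t|_\infty>L^{1/j}$ is eventually below $L^{-j}$. Letting $j$ grow slowly gives a *cutoff*: a number $s$ with $1\le s\prec1$ such that the weight of $|t|_\infty>s$ is negligible. We always take $s$ so large that the Fourier transforms of $\varphi$ and $E\varphi$ also have negligible $L^2$ tails beyond $s$.

(F3) Every tame operator is the sum of a classical operator and a reduced one. To see this, split the kernel, in each inner variable, into its $\nu$-mean and the remainder. Where the mean is taken, $b_{\alpha\alpha'}b_{\alpha'\alpha''}=b_{\alpha\alpha''}$ shortens the path. If $\alpha=\alpha''$, the two adjacent variables are identified. Induction on the total length finishes the argument.

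To treat two distant regions at once, we let $\Gamma$ lie in two disjoint copies of $\mathbb Z^d$, each with Hamiltonian (2). We obtain an operator $X^{(r)}$ on $\Lambda$ by placing the two origins at $0$ and $r$. Each identity below involves a bounded number of sites. It therefore holds on $\Lambda$ whenever $L$ is large and the torus distance $|r|_\infty$ exceeds a constant $r_0$. We write $\overline X=V^{-1}\sum_xX_x$.

Let $\iota$ be the reflection $x^\mu\mapsto1-x^\mu$ of the *first copy only*, in any one direction $\mu$. It is a symmetry of the Hamiltonian on the two copies. Transposition in the standard real basis is another symmetry: $H^{\mathsf T}=H$. It reverses paths and fixes classical operators.

Finally, collisions stop in a region where all energies are $1$, or all are $-1$. We keep track of the distance from such regions. The *depth* of a tame operator is the minimum, over its terms and the supports of their kernels, of
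$$\min\Bigl\{\sum(1+E_x),\ \sum(1-E_x)\Bigr\},$$
where the sums run over the idle sites of the first copy. Depth is not lowered by $\gamma_t$, by $\iota$, by (F3), or by adding idle sites. A commutator with $W$ lowers it by at most $4$, because each term of $W$ activates at most two sites.

Let $g$ be classical, with its sites in the first copy forming a box $\Gamma_1$ of at least two sites. Put $N_1=\sum_{\Gamma_1}n_x$ and $S=\sum_{\Gamma_1}E_x$. Let $\mu_0$ be the product measure with uniform labels and energies of law $\nu$. We call $g$ *balanced* if it has depth at least $1$ and $\mu_0[g\,|\,N_1,S]=0$ for each configuration of the second copy.

**3.2. The estimates.—**

**Proposition 2.** Fix $\delta\in(0,1]$. Put $\tau=L^\delta\tau_*$ and $m=\lceil2/\varepsilon\rceil+1$. For each tame operator described below, the conclusion holds almost surely.

(a) If $X$ lives on one copy and is reduced or balanced, then $\|[\overline X]_\tau\|\to0$.

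(b) If $\iota X=-X$ and $X$ has depth at least $12m+1$, then for some constant $r_0$,
$$L\max_{|r|_\infty>r_0}\bigl\|\bigl[\,\overline{X^{(r)}}\,\bigr]_\tau\bigr\|\to0 .$$

(c) If $J$ lives on one copy, $J^{\mathsf T}=-J$, and $f_x$ are nonrandom numbers with $|f_x|\le1$, then
$$\sup_{0\le t\le L^{-\delta}\tau_*}\ \frac\lambda L\,\Bigl\|\int_0^t\frac1V\sum_xf_xJ_x(t')\,dt'\Bigr\|\to0 .$$

Part (a) gives local equilibrium. Part (b) says that gradients are $o(1/L)$, so the local temperature and density are the same throughout the system. Together they yield Theorem 1′(i), as we show in Appendix D.

**Proof of Theorem 1′(ii), based on Proposition 2.—** Write $H=\sum_xH_x$, where the $H_x=h_x+O(\lambda)$ are translates of a real symmetric local operator. Let $F$ be smooth on the unit torus, and let $q_x$ be $n_x$ or $H_x$. Since $\sum_x q_x$ is conserved, the time derivative of $V^{-1}\sum_xF(x/L)q_x$ is a finite sum of terms
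$$\frac{\lambda}{LV}\sum_xf_xJ_x$$
with bounded $f_x$. Here $J$ is $i(c_0^\dagger c_y-c_y^\dagger c_0)$ or $i\lambda^{-1}[H_0^{\rm loc},H_y]$, where $H_0^{\rm loc}$ denotes $H_x$ at $x=0$. Both are tame and antisymmetric, so (c) applies.

To any fixed accuracy in the normalized $\ell^1$ norm, the indicators of all macroscopic boxes can be approximated by finitely many such $F$. This proves the claim. ∎

**4. Proof of Proposition 2.—**

**4.1. Incoming and outgoing operators.—** Let $R$ be a reduced path operator with $q$ variables and cutoff $s$. If $(q+2)s\le t_0\prec1$, we call $\gamma_{t_0}(R)$ *incoming* and $\gamma_{-t_0}(R)$ *outgoing*. The next lemma says that such operators average out like independent noise, in all states at once.

**Lemma 3.** Let $Y$ be incoming or outgoing. There is $B\prec1$ such that, for each $1\le\tau\le L^5$, each $|r|_\infty>r_0$, and each choice of nonrandom $|f_x|\le1$,
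$$\Bigl\|\Bigl[\frac1V\sum_xf_xY^{(r)}_x\Bigr]_\tau\Bigr\|\le\frac B{\sqrt\tau}$$
with probability at least $1-4e^{-V}$.

It follows from two lemmas, proved in Appendices A and B.

**Lemma 4.** Let $H$ and $X$ be Hermitian matrices, and let $\Lambda_{\max}$ be the largest eigenvalue of $\tau[X]_\tau$. Then
$$e^{\pi\Lambda_{\max}/2}\le\int_{-\pi/2}^{\pi/2}\bigl\|e^{\tau(-iH+e^{i\theta}X)}\bigr\|^2\,\frac{\cos\theta}2\,d\theta .$$

**Lemma 5.** In the setting of Lemma 3, let $Y$ be incoming, and put $X=\tau^{-1/2}\sum_x(f_xY_x^{(r)}+\text{h.c.})$. There is $B'\prec1$, independent of $\tau$, $r$ and $f$, such that
$$\mathbb E\,\bigl\|e^{\tau(-iH+zX)}\psi\bigr\|^2\le e^{B'V}$$
for all $|z|=1$ and all nonrandom unit vectors $\psi$.

**Proof of Lemma 3.—** Let $Y$ be incoming. In Lemma 4, bound the operator norm by the Hilbert–Schmidt norm. Applying Lemma 5 to each vector of a fixed basis gives
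$$\mathbb E\,e^{\pi\Lambda_{\max}/2}\le(4D)^Ve^{B'V}.$$
Hence $\Lambda_{\max}\le\frac2\pi V(\log4D+B'+1)$ with probability at least $1-e^{-V}$. Using this for $\pm f$ and $\pm if$ proves the claim.

If $Y$ is outgoing, then $Y^{\mathsf T}$ is incoming. For every operator $O$, the operators $([O]_\tau)^{\mathsf T}$ and $[O^{\mathsf T}]_\tau$ are unitarily equivalent. So the same bound holds. ∎

**4.2. Gaining one power of $\lambda$.—** Write $X\approx X'$ if $X-X'$ is a finite sum of

- incoming and outgoing operators,
- commutators $i[H,Z]$ with $Z$ tame, and
- tame operators of negligible norm.

This relation is preserved by $\iota$, by transposition, and by multiplication by bounded scalars. We have $\|[\,i[H,Z]\,]_\tau\|\le2\|Z\|/\tau$. Lemma 3 therefore gives, for $1\le\tau\le L^5$,
$$X\approx0\quad\Longrightarrow\quad\Bigl\|\Bigl[\frac1V\sum_xf_xX_x^{(r)}\Bigr]_\tau\Bigr\|\prec\tau^{-1/2}.\tag{5}$$
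By the Borel–Cantelli lemma, (5) holds almost surely, simultaneously for any polynomial number of choices of $r$ and $\tau$.

**Lemma 6.** If $R$ is reduced, then $R\approx\lambda X'$ for a tame $X'$ with $\operatorname{depth}X'\ge\operatorname{depth}R-4$.

*Proof.* Choose $t_0\prec1$ so that all terms of $\gamma_{t_0}(R)$ are incoming, and put $Z=\int_0^{t_0}\gamma_t(R)\,dt$. Then $i[H_0,Z]=\gamma_{t_0}(R)-R$. Hence
$$R=\gamma_{t_0}(R)-i[H,Z]+\lambda\,i[W,Z],$$
and we take $X'=i[W,Z]$. ∎

For classical operators we use both directions of time. Decompose $W$ into *elementary transitions* $T$. Each is a hop, a double spin flip or a single spin flip. It takes prescribed labels $\alpha'$ to prescribed labels $\alpha$ on a bond or site $\Delta$, and changes the label at every site of $\Delta$.

Let $a(\zeta,\zeta')$ be a tame kernel for $T$. Its arguments agree outside $\Delta$ and have labels $\alpha$ and $\alpha'$ on $\Delta$. We set $a=0$ for other labels. Define
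$$\operatorname{div}a(\zeta)=\sum_{\alpha''_\Delta}\int\bigl(a(\zeta,\zeta'')-a(\zeta'',\zeta)\bigr)\,\delta\Bigl(\sum_{x\in\Delta}(E_x-E_x'')\Bigr)\prod_{x\in\Delta}\nu(E''_x)\,dE''_x,\tag{6}$$
where $\zeta''$ agrees with $\zeta$ outside $\Delta$. This is a tame classical operator, and it has zero conditional mean given $N_1$ and $S$. Appendix C proves the converse.

**Lemma 7.** A balanced $g$ is a finite sum of terms $\operatorname{div}a$, where each $a$ is tame and has depth at least $\operatorname{depth}g-4$.

**Lemma 8.** If $g$ is balanced, then $\lambda g\approx\lambda^2X'$ for a tame $X'$ with $\operatorname{depth}X'\ge\operatorname{depth}g-12$.

*Proof.* By Lemma 7 it suffices to treat one term $\operatorname{div}a$. Let $R=\operatorname{Op}(a)$, with its factors ordered so that their matrix units multiply to $T$. It has no inner variables, so it is reduced. Put $Z=\int_{-t_0}^{t_0}\gamma_t(R)\,dt$. For sufficiently large $t_0\prec1$,
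$$\lambda\,i[W,Z]=i[H,Z]-\gamma_{t_0}(R)+\gamma_{-t_0}(R)\approx0 .\tag{7}$$

Apply (F3) to $[Z,W]$. A classical term must restore every label, so only the term $T^\dagger$ of $W$ contributes to the classical part. The kernel of $Z$ is $a\int_{-t_0}^{t_0}e^{i\omega t}dt$. The classical part of $ZT^\dagger$ is the $\nu$-mean of this kernel over the right-hand energies on $\Delta$. That of $T^\dagger Z$ is its mean over the left-hand energies.

The function $a\prod\nu$ is smooth and compactly supported in the integrated energies. So the mean of $ae^{i\omega t}$ is $\prec|t|^{-j}$ for every $j$. As in (F2), we can take $t_0\prec1$ so large that extending the time integral to $\mathbb R$ makes a negligible error. The extended integral is $2\pi\delta(\omega)$. Therefore
$$[Z,W]=2\pi\operatorname{div}a+R'+\text{negligible},$$
where $R'$ is reduced and has depth at least $\operatorname{depth}g-8$. Now use (7), and apply Lemma 6 to $R'$. ∎

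**4.3. Iteration.—** For (a), Lemmas 6 and 8 together with (5) give
$$\|[\overline X]_\tau\|\prec\lambda^{-1}\tau^{-1/2}+\lambda .$$
Both terms are negative powers of $L$.

For (b), reflection symmetry ensures that the classical part is balanced at every order. Let $X$ be tame with depth at least $1$. Write $X=g+R$ by (F3), and add idle sites so that the first-copy sites of $g$ form an $\iota$-invariant box. The reflection preserves $\mu_0$, $N_1$ and $S$, so $g-\iota g$ is balanced.

Lemma 8 gives $\lambda(g-\iota g)\approx\lambda^2X_1$. Applying $1-\iota$, we get $2\lambda(g-\iota g)\approx\lambda^2(X_1-\iota X_1)$. Lemma 6 gives $R\approx\lambda X_2$. With $X'=X_1/2+X_2$, we obtain
$$\lambda(X-\iota X)\approx\lambda^2(X'-\iota X'),\qquad\operatorname{depth}X'\ge\operatorname{depth}X-12 .$$

Under the hypotheses of (b), we have $X=\frac12(X-\iota X)$, and this step can be repeated $m$ times. Thus $\lambda X\approx\lambda^{m+1}X''$ with $X''$ tame. By (5), uniformly in $|r|_\infty>r_0$,
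$$\bigl\|\bigl[\,\overline{X^{(r)}}\,\bigr]_\tau\bigr\|\prec\lambda^{-1}\tau^{-1/2}+\lambda^m\le L^{-1-\delta/2}+L^{-2}.$$
This proves (b).

For (c), apply (F3) and Lemma 6 alternately $m$ times. This gives $J\approx g+\lambda^mX$ with $g$ classical and $X$ tame. Transposing gives $-J\approx g+\lambda^mX^{\mathsf T}$. Hence $2J\approx\lambda^m(X-X^{\mathsf T})$. For integer $t\le L^{-\delta}\tau_*$, the quantity in (c) is therefore
$$\prec\frac\lambda L\bigl(\sqrt t+t\lambda^m\bigr)\le L^{-\delta/2}+L^{-1}.$$
Passing to noninteger $t$ adds an error $\prec\lambda/L$. This completes the proof of Proposition 2. ∎

**5. Conclusion.—** We have proved that an isolated, translation-invariant lattice system thermalizes from every initial state of an energy shell, in both space and momentum. Up to subpolynomial factors it needs $L^2$ collision times, and no nonuniform density profile relaxes faster. The proof uses both scalings in (3). The same theorem at fixed coupling and fixed local dimension remains open.

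---

## END MATTER

**A. Proof of Lemma 4.—** The function $M(z)=e^{iH\tau}e^{\tau(-iH+zX)}$ is entire, and it is unitary for imaginary $z$. It satisfies $M(0)=1$ and $M'(0)=\tau[X]_\tau$. Let $\psi$ be a normalized top eigenvector of $M'(0)$, and put $u(z)=\log|\langle\psi,M(z)\psi\rangle|$. Then $u$ is subharmonic, $u\le0$ on the imaginary axis, and $u(0)=0$. Its derivative at $0$ along the real axis is $\Lambda_{\max}$.

Let $U$ be the harmonic function in the unit disc that equals $\log\|M\|$ on the right half of the circle and is odd under $z\mapsto-\bar z$. It vanishes on the imaginary axis. By the maximum principle, $u\le U$ in the right half-disc. Comparing derivatives at $0$ gives
$$\Lambda_{\max}\le\frac2\pi\int_{-\pi/2}^{\pi/2}\log\|M(e^{i\theta})\|\cos\theta\,d\theta .$$
Jensen's inequality for the probability measure $\frac12\cos\theta\,d\theta$ proves the lemma. ∎

**B. Proof of Lemma 5.—** We omit the superscript $(r)$. The sites of $Y$ form a set $\Gamma$ of bounded cardinality, and $C$ denotes constants independent of $L$.

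*Step 1: level energies as quantum variables.* Enlarge the Hilbert space by one factor $L^2(\mathbb R,dE_k)$ for each level. Put $\Psi_0=\psi\otimes\bigotimes_k\varphi$ and $G=-iH+zX$. The expectation to be bounded equals $\|e^{\tau G}\Psi_0\|^2$.

For an operator $O$ on $L^2(\mathbb R)$, define
$$O^x=\sum_kp_{x,k}\otimes O_k .$$
It acts on the variable of the level occupied at $x$. The map $O\mapsto O^x$ is a $*$-homomorphism, and $g(h_x)=g(E)^x$. Let $\xi=i\,d/dE$, so that $e^{-itE}$ increases $\xi$ by $t$. Put
$$P=|\varphi\rangle\langle\varphi|,\qquad Q=1-P,\qquad\mathcal N=\sum_kQ_k .$$
Each $O^x$ changes $\mathcal N$ by at most one.

Write $Y=\gamma_{t_0}(R)$. In the Fourier representation (F2) of $R$, subtract the $\nu$-mean in each inner variable. This does not change $R$. Thus $R$ is an integral, of total weight $\prec1$, of products (4). Their inner functions are $e^{itE}-\nu(e^{itE})$, and their other functions are $e^{itE}$. Products with some $|t|>s$ have negligible total weight. We use this formula to define $Y$ for all real $E_k$.

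*Step 2: truncation.* Let $\Pi$ be the projection onto $\mathcal N\le n_*:=L^{d+6}$, and put $\Psi_t=e^{t\Pi G\Pi}\Psi_0$. Both $G$ and $\Pi$ preserve the subspace of functions supported in $|E_k|\le1$. On that subspace, $\tau\|G\|\prec L^{d+5}$.

Since $G$ raises $\mathcal N$ by at most $C$, the Taylor series of $e^{\tau G}\Psi_0$ and $\Psi_\tau$ agree up to order $n_*/C$. This order is much larger than $\tau\|G\|$, so the two vectors differ by at most $1$ for large $L$. It remains to bound $\|\Psi_\tau\|$.

*Step 3: a weight that produces dissipation.* Put $t_1=(|\Gamma|+1)t_0$, and let $\chi=\chi(\xi)$ be the indicator of $[-t_1,-s]$. Let $w$ be the continuous function with $w'=-\chi/t_1$ that vanishes on $[-s,\infty)$. Then $0\le w\le1$. Define
$$v=1+Q\,(e^{w(\xi)}-1)\,Q .$$
This operator commutes with $P$, and it satisfies $v\varphi=\varphi$ and $1\le v\le e$.

The vectors $\varphi$ and $E\varphi$ have negligible components in $\xi\le-s$. Hence $v-e^{w(\xi)}$ and its commutator with $E$ are negligible. Since $i[E,e^{w(\xi)}]=w'(\xi)e^{w(\xi)}$, we get
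$$v(-iE)v^{-1}=-iE-\chi/t_1+\text{negligible}.\tag{8}$$

Let $\mathcal V=\bigotimes_kv_k$, and write $\tilde O=\mathcal VO\mathcal V^{-1}$. The weight $\mathcal V$ commutes with $\Pi$, with $W$ and with the matrix units. Conjugation by it replaces $O^x$ by $(vOv^{-1})^x$. In particular, $\|\tilde Y\|\prec1$.

*Step 4: the dissipation controls $Y$.* We claim that, for an active site $x$ of $Y$,
$$\|(1-\chi^x)\,\tilde Y\,(1-\chi^x)\,\Pi\|\prec n_*D^{-1/3}+\text{negligible}.\tag{9}$$
It suffices to treat one product from Step 1 with all $|t|\le s$. Let $H_\Gamma=\sum_{y\in\Gamma}h_y$. Up to a sign, the contribution of this product to $Y$ is
$$U_1\,b_1\,g_1^x\,b_2\cdots g_{l-1}^x\,b_l\,U_2 .$$
Here each $b_j$ changes the label at $x$, and each $g_j$ has zero $\nu$-mean. The operator $U_2$ is the last function at $x$ times $e^{-it_0H_\Gamma}$. The operator $U_1$ is $e^{it_0H_\Gamma}$ times the factors at the other sites times the first function at $x$. We make three observations.

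(i) The operators $P^x\tilde U_2(1-\chi^x)$ and $(1-\chi^x)\tilde U_1P^x$ are negligible.

Indeed, $e^{-it_0H_\Gamma}$ increases $\xi^x$ by $jt_0$, where $j\in[1,|\Gamma|]$ is the number of sites of $\Gamma$ in the same level as $x$. It therefore maps the range of $1-\chi^x$ into $|\xi^x|>t_0-s\ge(q+1)s$. The remaining factors of $U_2$, or of $U_1^\dagger$, move $\xi^x$ by at most $qs$. On $|\xi^x|>s$, the projection $P^x$ is negligible. The weight does not affect this argument, because $v$ may be replaced by $e^{w(\xi)}$, which does not move $\xi$.

(ii) On the subspace $\mathcal N\le n_*+C$, we have $\|Q^xb_jQ^x\|\le(n_*+C)D^{-1/3}$.

Indeed, restrict to a joint eigenspace of the $Q_k$. There the operator only connects levels at $x$ that have $Q_k=1$. Apart from a fermionic sign, it is a matrix with at most $n_*+C$ rows and columns, whose entries are bounded by (1).

(iii) We have $P^x\tilde g_j^xP^x=0$, because $v\varphi=\varphi$ and $\nu(g_j)=0$.

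Now follow a vector through the weighted product from right to left, discarding errors of the size allowed in (9). It stays in $\mathcal N\le n_*+C$. By (i), it lies in the range of $Q^x$ after $\tilde U_2$. By (ii), it lies in the range of $P^x$ after $b_l$. By (iii), it is back in the range of $Q^x$ after $\tilde g_{l-1}^x$. Continuing in this way, it lies in the range of $P^x$ after $b_1$. Then (i) shows that $(1-\chi^x)\tilde U_1$ makes it negligible. This proves (9). The same bound holds for $Y^\dagger$, which is also incoming.

*Step 5: the growth rate.* Put $\Phi=\mathcal V\Psi_t$. Then $\Pi\Phi=\Phi$ and $\|\Psi_t\|\le\|\Phi\|$, and $\|\Phi\|=1$ at $t=0$. By (3), $n_*D^{-1/3}\le L^{-3}\le\tau^{-1/2}$. As $Y$ is translated, its chosen active site runs once through $\Lambda$. Equations (8) and (9) therefore give, for some $B_1\prec1$,
$$\frac12\frac d{dt}\|\Phi\|^2=\operatorname{Re}\langle\Phi,\tilde G\Phi\rangle\le\sum_x\Bigl(-\frac{\|\chi^x\Phi\|^2}{t_1}+\frac{B_1}{\sqrt\tau}\|\chi^x\Phi\|\,\|\Phi\|+\frac{B_1}\tau\|\Phi\|^2\Bigr).$$
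Completing the square bounds the right-hand side by $V\tau^{-1}(t_1B_1^2+B_1)\|\Phi\|^2$. Integrating up to time $\tau$ proves the lemma. ∎

**C. Proof of Lemma 7.—** We regard the variables of the second copy as parameters, and put $n=|\Gamma_1|$. The support of $g$ lies in the compact set $|S|\le n-1$.

Write $\zeta\to\zeta'$ if, for some bond or site $\Delta$ in $\Gamma_1$:

- their labels differ by an elementary transition on $\Delta$;
- they agree outside $\Delta$ and have the same $S$;
- the energies of $\zeta'$ on $\Delta$ lie in $(-1,1)$.

Suppose $\zeta\to\zeta'$, and let $O'$ be a neighborhood of $\zeta'$. Since $\nu>0$ on $(-1,1)$, normalizing a bump function gives a neighborhood $O$ of $\zeta$ and a smooth kernel $k$ with two properties. Its second argument is supported in $O'$. Its integral over the second argument, against the measure in (6), equals $1$ on $O$. If $f$ is smooth and supported in $O$, then $f-\operatorname{div}(fk)$ is supported in $O'$. Thus, modulo divergences, functions can be moved along any finite chain of arrows.

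Every configuration with $|S|<n$ is joined by such a chain to a standard one, in which all energies equal $S/n$ and the labels depend only on $N_1$. We construct the chain in three stages.

1. Some bond has total energy in $(-2,2)$, since otherwise all energies would be $1$ or all would be $-1$. A double spin flip makes both energies on that bond interior. Any bond touching an interior energy has the same property, so all energies can be made interior.
2. Small exchanges along bonds move the energies along a straight line to $(S/n,\dots,S/n)$.
3. Hops and single spin flips fix the labels.

Number the sites along a nearest-neighbor path through the box, and put $y_j=\sum_{i\le j}(E_i-S/n)$ for $j<n$. By a finite partition of unity and the moves above, we may assume that $g$ is supported on standard labels and on $\max_j|y_j|\le c$. We choose $c$ so small that all energies there stay away from $\pm1$. The conditional mean of $g$ is still zero. Hence $F=g\prod_x\nu(E_x)$ has zero integral over $y$, for each $N_1$ and $S$.

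Let $\vartheta$ be smooth, supported in $[-c,c]$, with integral $1$. Put $I_jF=\vartheta(y_j)\int F\,dy_j$. Since $I_1\cdots I_{n-1}F=0$, we have
$$F=\sum_{j<n}F_j,\qquad F_j=I_1\cdots I_{j-1}(1-I_j)F,\qquad\int F_j\,dy_j=0 .$$
Let $g_j=F_j/\prod_x\nu(E_x)$. For the double spin flip on the bond $(j,j+1)$, take
$$a(\zeta,\zeta')=\frac{g_j(\zeta)}{(\nu*\nu)(E_j+E_{j+1})} .$$
The first term of (6) equals $g_j$. The second vanishes, because varying $y_j$ alone is exactly redistributing energy on this bond. So $g_j=\operatorname{div}a$.

We have used finitely many $L$-independent operations, each an integration or a multiplication by a smooth function. They preserve tameness, and they do not enlarge the set of values of $S$ on the support. Each kernel $a$ has at most two active sites, so its depth is at least $\operatorname{depth}g-4$. ∎

**D. Proof of Theorem 1′(i).—** We use Proposition 2 only for countably many operators, so its conclusions hold simultaneously almost surely. We may assume that $\tau=L^\delta\tau_*$ with rational $\delta\le1$. Indeed, the shell is invariant under the evolution, and an interval of length $\tau'\ge\tau$ is covered by at most $2\tau'/\tau$ intervals of length $\tau$.

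Take any sequence of normalized states $\Psi_L$ in the shell, and put $\langle X\rangle_L=\langle\Psi_L,[X]_\tau\Psi_L\rangle$. The labels and the $h_x$ commute, so $\langle\cdot\rangle_L$ defines a random configuration on $\Lambda$. View it from two independent uniformly chosen origins. By compactness, along a subsequence the two views converge in law to a pair $(\zeta,\zeta')$ of configurations on $\mathbb Z^d$.

The law of this pair is symmetric and is invariant under separate translations. Let $Z=(\rho_\infty,e_\infty)$ and $Z'=(\rho'_\infty,e'_\infty)$ be the spatial averages of $(n_x,E_x)$ in $\zeta$ and $\zeta'$. They exist by the ergodic theorem.

*Step 1: the densities are uniform.* Let $F$ be smooth on $[0,1]\times[-1,1]$, constant near $E=1$, and constant near $E=-1$. Let $g$ be $F$ evaluated at the average of $(n_x,E_x)$ over $[-\ell,\ell]^d$. Then $\iota g$ is the translate of $g$ by one step in direction $\mu$.

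Let $X$ be $g-\iota g$ on the first copy times $g$ on the second. It is odd under $\iota$. The averages over the two overlapping cubes differ by $O(1/\ell)$. So for large $\ell$, one of the two energy averages stays a fixed distance from $\pm1$ on the support of $X$. The depth of $X$ therefore tends to infinity with $\ell$, and Proposition 2(b) applies for large fixed $\ell$.

It says that $C_L(r)=\langle\overline{g\,g_r}\rangle_L$ changes by $o(1/L)$ in each step of $r$ outside a fixed cube. The complement of that cube in $\Lambda$ is connected and has diameter $O(L)$. Hence, for a sufficiently large fixed $r$,
$$C_L(r)-\frac1V\sum_{r'}C_L(r')\to0 .$$
In the limit this reads $\mathbb E[g(\zeta)g_r(\zeta)]=\mathbb E[g(\zeta)g(\zeta')]$.

As $\ell\to\infty$, $g_r(\zeta)$ tends to $F(Z)$ in $L^2$, uniformly in $r$. We obtain $\mathbb E\,F(Z)^2=\mathbb E\,F(Z)F(Z')$, so $F(Z)=F(Z')$ almost surely. A countable family of such $F$ shows that $e_\infty=e'_\infty$, and that $\rho_\infty=\rho'_\infty$ whenever $|e_\infty|<1$.

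Since $\|H-H_0\|=O(\lambda V)$, the definition of the shell gives
$$\mathbb E\,(e_\infty-\bar e)(e'_\infty-\bar e)=\lim\bigl\langle(H_0/V-\bar e)^2\bigr\rangle_L=0 .$$
Thus $e_\infty=\bar e$ almost surely. The same argument with $N$ then gives $\rho_\infty=\bar\rho$.

*Step 2: the local law is the Gibbs measure.* Let $g$ be a local classical function that is polynomial in the energies, and let $\Gamma_1$ be a large cube. Let $\vartheta(S)$ be smooth, with values in $[0,1]$, equal to $1$ for $|S|\le|\Gamma_1|-2$ and to $0$ for $|S|\ge|\Gamma_1|-1$. The function
$$\vartheta(S)\bigl(g-\mu_0[g\,|\,N_1,S]\bigr)$$
is balanced. By Proposition 2(a), it has zero mean under the law of $\zeta$.

By Step 1, $(N_1,S)/|\Gamma_1|\to(\bar\rho,\bar e)$ in probability as $\Gamma_1$ grows. Along any sequence of values with this limit, $\mu_0[g\,|\,N_1,S]\to\mu_{\bar\rho,\bar e}(g)$. This is the equivalence of ensembles for independent variables. For the occupations it is the binomial limit of the hypergeometric law. For the energies it follows from the local central limit theorem, after tilting $\nu$ to have mean $S/|\Gamma_1|$. Hence $\zeta$ has law $\mu_{\bar\rho,\bar e}$, whichever subsequence was chosen.

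*Step 3: general observables.* Write $A=g+R$ by (F3), and put $a=\mu_{\bar\rho,\bar e}(g)$. Proposition 2(a) and Step 2 give $\langle\overline A\rangle_L\to a$.

If $A$ and $A_r$ have disjoint supports, then $(A-a)(A_r-a)$ equals $(g-a)(g_r-a)$ plus a reduced operator. Its spatial average therefore has expectation tending to zero. Let $A^\ell$ be the average of $A_x$ over a cube of side $\ell$. Only overlapping pairs contribute in the limit, so
$$\limsup_L\ \bigl\langle\overline{(A^\ell-a)^2}\bigr\rangle_L=O(\ell^{-d}).$$

Up to a norm error $O(\ell/L)$, $A_{\mathcal B}$ is the average of $A^\ell_x$ over $x\in\mathcal B$. Since the square is operator convex,
$$(A_{\mathcal B}-a)^2\le\kappa^{-d}\,\overline{(A^\ell-a)^2}+O(\ell/L).$$
Let $L\to\infty$ and then $\ell\to\infty$. The states $\Psi_L$ were arbitrary, so the convergence is uniform in the state.

Finally, the microcanonical state is a stationary, translation-invariant mixture of states in the shell. Hence $\langle A\rangle_{\rm mc}\to a$. ∎

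**E. Proof of Theorem 1(ii).—** By the Borel–Cantelli lemma, almost surely the levels of each label are $L^{-1}$-dense in every compact subinterval of $(-1,1)$ for large $L$. Choose occupations with total $\lfloor\bar\rho V\rfloor$, and put every site in a level whose energy is within $L^{-1}$ of $\bar e$. This product state $\Psi$ satisfies $\|(H/V-\bar e)\Psi\|=O(\lambda)$. Its distance from the shell is therefore $O(\lambda\log L)$. In particular, the shell is nonempty.

Let $c=\min\{\bar\rho,1-\bar\rho\}/2$. Since $|\mathcal B|\le V/2$, we can choose the occupations so that $n_{\mathcal B}=\bar\rho+c+o(1)$. Let $\Psi(0)$ be the normalized projection of $\Psi$ onto the shell. By Theorem 1′(ii),
$$\|(n_{\mathcal B}-\bar\rho-c)\Psi(t)\|\to0$$
uniformly in $0\le t\le L^{-\delta}\tau_*$. Since $c>\eta$, all these times are nonequilibrium times for large $L$. ∎

---

**References**

[1] J. von Neumann, Z. Phys. **57**, 30 (1929).

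[2] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994).

[3] S. Goldstein, T. Hara, and H. Tasaki, Phys. Rev. Lett. **111**, 140401 (2013); New J. Phys. **17**, 045002 (2015).

[4] T. Hara and T. Koike, *Timescale for macroscopic equilibration in isolated quantum systems: a rigorous derivation for free fermions*, arXiv preprint (2026).

[5] N. Shiraishi and H. Tasaki, J. Stat. Phys. **191**, 82 (2024); H. Tasaki, arXiv:2401.15263; T. Benoist, V. Jakšić, C.-A. Pillet, A. Szczepanek, and C. Vogel, arXiv:2611.12701.

[6] B. Roos, S. Sugimoto, S. Teufel, R. Tumulka, and C. Vogel, arXiv:2408.15832; C. Bertoni, C. Wassner, G. Guarnieri, and J. Eisert, arXiv:2403.18007.

[7] S. Pilatowsky-Cameo and S. Choi, Nat. Commun. **17**, 75 (2026).

[8] A. Vikram, arXiv:2608.13462.

[9] M. Michel, G. Mahler, and J. Gemmer, Phys. Rev. Lett. **95**, 180602 (2005).

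[10] L. Erdős, M. Salmhofer, and H.-T. Yau, Acta Math. **200**, 211 (2008); W. De Roeck and A. Kupiainen, Commun. Math. Phys. **323**, 889 (2013).

[11] D. Sutter, M. Berta, and M. Tomamichel, Commun. Math. Phys. **352**, 37 (2017); A. Garg, Y. T. Lee, Z. Song, and N. Srivastava, *A matrix expander Chernoff bound*, STOC 2018.

[12] M. Zhandry, *How to record quantum queries, and applications to quantum indifferentiability*, CRYPTO 2019.

[13] J. S. Howland, J. Funct. Anal. **74**, 52 (1987).

[14] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[15] M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).
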